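\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Dynamical sampling and Carleson's condition]{Dynamical sampling and Carleson's condition for arbitrary sampling sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a bounded operator on a Hilbert space and let $\{g_i:i\in\Omega\}$ be a finite or countable family of vectors. We ask when $\{A^{*l}g_i: i\in\Omega,\ l\ge0\}$ is a frame. For a diagonal operator and one vector, Aldroubi, Cabrelli, Molter and Tang found the answer in terms of Carleson's interpolation condition. We allow any number of vectors, and we determine exactly the normal operators for which the frame property can be decided locally in the spectrum. They are those for which a Carleson constant $\delta$ of the spectrum is positive. The worst lower frame bound compatible with the local test lies between $c\delta^p$ and $\delta$. The positive result extends to non-normal contractions. For finite $\Omega$ we also characterize the frame property for every contraction, with no assumption on its spectrum.
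\end{abstract}

\maketitle

\section{Introduction}

In dynamical sampling, an unknown vector $x$ in a separable complex Hilbert space $\HH\neq\{0\}$ evolves under a bounded operator $A$. Fixed sensors $\{g_i:i\in\Omega\}\subseteq\HH$ record the numbers $\langle A^lx,g_i\rangle$, $l=0,1,\dots$. Stable recovery of $x$ from this record means that
\[
\X_\Omega=\{A^{*l}g_i:\ i\in\Omega,\ l=0,1,\dots\}
\]
is a frame for $\HH$. For this the sensors must form a Bessel sequence, and we assume so throughout. Then $Cx=(\langle x,g_i\rangle)_{i\in\Omega}$ defines a bounded operator $C:\HH\to\ell^2(\Omega)$. Every bounded operator from $\HH$ to a separable Hilbert space has this form in an orthonormal basis. The frame inequalities read
\begin{equation}\label{frame}
a\|x\|^2\le\sum_{l=0}^\infty\|CA^lx\|^2\le b\|x\|^2,\qquad x\in\HH .
\end{equation}

Our starting point is a theorem of Aldroubi, Cabrelli, Molter and Tang \cite[Theorem 3.14]{ACMT}. Suppose that $A$ is diagonal with simple eigenvalues $\la_k$ and that there is a single sensor $g$. Then $\X_\Omega$ is a frame exactly when $\{\la_k\}$ lies in the open unit disk $\D$, satisfies Carleson's condition, and $|g(k)|^2\asymp1-|\la_k|^2$. These conditions involve no sum over time.

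\begin{problem}\label{prob}
Find necessary and sufficient conditions of this kind for arbitrary sets $\Omega$, and for operators that need not be diagonal or normal.
\end{problem}

There is a natural candidate. We write $\tau=\tau(z)=1-|z|^2$.

\begin{lemma}\label{nec}
If $\X_\Omega$ is a frame, then $A^l\to0$ strongly, and there are $m,M>0$ such that for all $z\in\D$ and $v\in\HH$
\begin{equation}\label{T}\tag{T}
m\|(1-\bar zA)v\|^2\le\|(z-A)v\|^2+\tau(z)\|Cv\|^2\le M\|(1-\bar zA)v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S\ge0$ satisfy $S-A^*SA=C^*C$, and put $\|v\|_S^2=\langle Sv,v\rangle$. Expanding the squares gives
\begin{equation}\label{stein}
\|(1-\bar zA)v\|_S^2=\|(z-A)v\|_S^2+\tau(z)\|Cv\|^2 .
\end{equation}
The frame operator $S=\sum_lA^{*l}C^*CA^l$ is such an $S$, and $aI\le S\le bI$. This gives \eqref{T}. Moreover $\|A^lx\|_S^2$ is a tail of the series in \eqref{frame}.
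\end{proof}

\subsection{Connections to earlier work and other fields}
For normal $A$ and finite $\Omega$, the frames $\X_\Omega$ were characterized in \cite{CMPP,CMS1}. A parallel result for diagonal control systems is in \cite{JZ1}. For general operators, frames of iterations have been described up to similarity by model spaces \cite{CHP,CMS2}.

The two halves of \eqref{T} come from control theory. The left one is a discrete form of the Hautus test of Russell and Weiss \cite{RW}, and the right one is the resolvent condition of Weiss. Jacob and Zwart showed that the Hautus test is not sufficient in general \cite{JZ2}, even for strongly stable contraction semigroups, but that it is sufficient for certain groups \cite{JZ3}. Daun and Jacob proved sufficiency for exponentially stable self-adjoint semigroups and gave a further counterexample among contraction semigroups; we know their work through the account in \cite{HS}.

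The result closest to ours is due to Haak and Schwenninger \cite{HS}. They prove that the Hautus test is sufficient for admissible observations of bounded analytic semigroups with lower square function estimates. The corresponding result for the upper bound is due to Le Merdy \cite{LM}. After a Cayley transform, analyticity confines the spectrum to a lens around the interval $(-1,1)$.

Our methods come from the corona problem. Controlling the curvature of a holomorphic vector bundle by a bounded subharmonic function is an idea of Treil and Wick \cite{TW}, which Kwon and Treil \cite{KT} applied to similarity with the backward shift. The class of sets defined next was used by Brudnyi \cite{Br} for Banach-valued $\db$-equations, and we keep his name for it.

\subsection{Contribution and organization}
Let $\rho(z,w)=|z-w|/|1-\bar zw|$ and $\Delta(z,r)=\{w\in\D:\rho(z,w)<r\}$. We call $\Lambda\subseteq\D$ \emph{separated} if $\rho(\la,\mu)\ge1/2$ for all distinct $\la,\mu\in\Lambda$. For nonempty $K\subseteq\D$ put
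\[
\delta(K)=\inf_{\Lambda}\ \min_{\la\in\Lambda}\prod_{\mu\in\Lambda\setminus\{\la\}}\rho(\la,\mu),
\]
where $\Lambda$ runs over the nonempty finite separated subsets of $K$. We say that $K$ is \emph{quasi-interpolating} if $\delta(K)>0$. Lenses around $(-1,1)$ have this property. So do interpolating sequences, and curves whose arc length is a Carleson measure, including curves tangent to the unit circle.

In Section \ref{sec2} we prove the converse of Lemma \ref{nec}, for any $\Omega$, for all contractions whose resolvent is large only near a quasi-interpolating set (Theorem \ref{contr}). For normal operators, \eqref{T} becomes a frame condition on small spectral subspaces (Theorem \ref{normal}).

In Section \ref{sec3} we show that for normal operators this is the whole range. For \emph{every} strongly stable normal operator whose spectrum in $\D$ is not quasi-interpolating, some sensors pass the test without generating a frame. We also show that the dependence of the lower frame bound on $\delta$ is optimal up to the value of an exponent (Corollary \ref{dich}).

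In Section \ref{sec4} we solve Problem \ref{prob} for finite $\Omega$ and all contractions (Theorem \ref{finite}). Carleson's condition is replaced there by a condition on a determinant, which cannot be omitted even for one sensor.

\section{Arbitrary sampling sets}\label{sec2}

We state the normal case first, since its conditions are the most concrete.

\subsection{Normal operators}

\begin{theorem}\label{normal}
Let $A$ be normal with spectral measure $E$, and let $K=\sigma(A)\cap\D$. Then $\X_\Omega$ is a frame if the following conditions hold.
\begin{enumerate}
\item[i)] $E(\D)=I$.
\item[ii)] $\delta(K)>0$.
\item[iii)] There are $r\in(0,1)$ and $\alpha,\beta>0$ such that, for every $z\in\D$, the family $\{E(\Delta(z,r))g_i:i\in\Omega\}$ is a frame of $E(\Delta(z,r))\HH$ with bounds $\alpha(1-|z|^2)$ and $\beta(1-|z|^2)$.
\end{enumerate}
Conditions {\rm i)} and {\rm iii)} are always necessary. Condition {\rm ii)} is necessary when $\Omega$ is finite.
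\end{theorem}

For one sensor, iii) says that $E(\Delta(z,r))$ has rank at most one and that $|g(k)|^2\asymp1-|\la_k|^2$. Condition ii) is then Carleson's condition, and we recover \cite[Theorem 3.14]{ACMT}.

In a separated subset of $(-1,1)$, the $j$th neighbor on either side of a point is at $\rho$-distance at least $(3^j-1)/(3^j+1)$ from it. Hence $\delta((-1,1))>0$, and we obtain the following special case, which is also within reach of \cite{HS,LM}.

\begin{corollary}
If $A$ is self-adjoint and $\Omega$ is arbitrary, then $\X_\Omega$ is a frame if and only if {\rm i)} and {\rm iii)} hold.
\end{corollary}

\subsection{General operators}

\begin{definition}
Let $K\subseteq\D$ be nonempty. We say that $A$ is \emph{localized on $K$} with constant $\Gamma$ if, for each $z\in\D$ with $\rho(z,K)\ge1/2$, the operator $z-A$ is invertible and $\|(z-A)^{-1}\|\le\Gamma/\tau(z)$.
\end{definition}

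A normal operator with $E(\D)=I$ is localized on $\sigma(A)\cap\D$ with $\Gamma=4$.

\begin{theorem}\label{contr}
Let $A$ be a contraction localized on a quasi-interpolating set $K$. Then $\X_\Omega$ is a frame if and only if $A^l\to0$ strongly and \eqref{T} holds. In that case \eqref{frame} holds with $a=c\,\delta(K)^p$ and $b=1/a$, where $c,p>0$ depend only on $m,M,\Gamma$.
\end{theorem}

Both frame bounds will follow from one comparison principle, in which $A$ need not be a contraction.

\begin{theorem}\label{comp}
Let $A$ be a bounded operator localized on a quasi-interpolating set $K$, with $A^l\to0$ strongly. Suppose that $C$ satisfies \eqref{T}. Let $C'$ be an operator from $\HH$ to a Hilbert space such that
\[
\tau(z)\|C'v\|^2\le\|(1-\bar zA)v\|^2,\qquad z\in\D,\ v\in\HH .
\]
Then, with $c,p>0$ depending only on $m,M,\Gamma$,
\[
\sum_{l=0}^\infty\|C'A^lx\|^2\le c\,\delta(K)^{-p}\sum_{l=0}^\infty\|CA^lx\|^2,\qquad x\in\HH .
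\]
\end{theorem}

\subsection{Proofs}
We write $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. Area measure divided by $\pi$ is denoted by $d\mathfrak a$, and the mean of $f$ over $|z|=r$ by $\M_r(f)$. We count the constant $-\infty$ as subharmonic. Recall that $1-\rho(z,w)^2=\tau(z)\tau(w)/|1-\bar zw|^2$, and put
\[
\kappa(K)=\sup\Big\{\sum_{\la\in\Lambda}\big(1-\rho(z,\la)^2\big):\ z\in\D,\ \Lambda\subseteq K\text{ separated}\Big\}\ge1 .
\]
We need two lemmas of a classical kind.

\begin{lemma}\label{kappa}
$\frac12\log\frac1{\delta(K)}\le\kappa(K)\le3+6\log\frac1{\delta(K)}$.
\end{lemma}

\begin{proof}
The first inequality follows from $\log(1/t)\le2(1-t^2)$ on $[1/2,1]$.

For the second, assume $\delta=\delta(K)>0$. Let $B$ be the Blaschke product of a finite separated set $\Lambda\subseteq K$, and $B_\la$ that of $\Lambda\setminus\{\la\}$. The function $-\log|B_\la|$ is nonnegative and harmonic in $\Delta(\la,1/2)$. By Harnack's inequality, $|B_\la|\ge\delta^3$ on the closure of $\Delta(\la,1/4)$. By the minimum principle, $|B|\ge\delta^3/4$ outside the union of these disks. Now apply $1-t^2\le2\log(1/t)$ to the factors of $B_\la$ in the first case, and to those of $B$ in the second.
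\end{proof}

\begin{lemma}\label{weight}
Suppose $\kappa=\kappa(K)<\infty$. There are smooth functions $\varphi$ and $s$ on $\D$ such that
\[
-8\kappa\le\varphi\le0,\quad 0\le s\le8\kappa,\quad \tau^2\partial\db\varphi=s,\quad \tau|\db s|\le2s,\quad\tau^2|\partial\db s|\le2s,
\]
and $s(z)>1$ whenever $\rho(z,K)<1/2$. For every subharmonic $u$ on $\D$,
\begin{equation}\label{embed}
\int_\D e^u\,\frac s\tau\,d\mathfrak a\le8e\kappa\,\liminf_{r\to1}\M_r(e^u).
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal separated set $\Lambda\subseteq K$. With $b_\la(z)=(z-\la)/(1-\bar\la z)$, put
\[
\varphi=-8\sum_{\la\in\Lambda}(1-|b_\la|^2),\qquad s=8\sum_{\la\in\Lambda}(1-|b_\la|^2)^2 .
\]
Since $\sum_\la\tau(\la)\le\kappa$, both series converge locally uniformly with all derivatives. The stated relations follow termwise from $\tau|b_\la'|=1-|b_\la|^2$. If $\rho(z,K)<1/2$, then $\rho(z,\la)<4/5$ for some $\la\in\Lambda$, so $s(z)>8(9/25)^2>1$.

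Inequality \eqref{embed} is Uchiyama's lemma, whose proof we recall. If $u$ is smooth and $f=e^{u+\varphi/(8\kappa)}$, then $\partial\db f\ge e^us/(8e\kappa\tau^2)$. Green's formula gives
\[
\frac1{8e\kappa}\int_{|z|<r}e^u\frac s{\tau^2}\,2\log\frac r{|z|}\,d\mathfrak a\le\M_r(f)\le\M_r(e^u).
\]
The inequality between the outer terms extends to all subharmonic $u$ by decreasing smooth approximation. Let $r\to1$ and use $2\log(1/|z|)\ge\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Fix $x$ with $\Sigma=\sum_l\|CA^lx\|^2<\infty$, and take $\kappa,\varphi,s$ from Lemma \ref{weight}. The letter $c$ denotes constants that depend only on $m,M,\Gamma$. We will solve $(z-A)v=x$ in a least squares sense, bound the error by subharmonicity, and recover $C'A^lx$ by Stokes' formula.

\smallskip
\emph{Step 1: a least squares problem.} For $z\in\D$ put
\[
|v|_z^2=\tau^{-1}\|(z-A)v\|^2+\|Cv\|^2,\qquad
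\mathcal E_z(v)=\tau^{-1}\|x-(z-A)v\|^2+\|Cv\|^2 .
\]
Let $\gamma=1+m^{-1/2}$. From \eqref{T} and the identity $1-\bar zA=\tau+\bar z(z-A)$ we get
\begin{equation}\label{basic}
\tau^{1/2}\|v\|\le\gamma|v|_z,\qquad\|C'v\|\le m^{-1/2}|v|_z .
\end{equation}
Thus $P(z)=(z-A)^*(z-A)+\tau C^*C$ is invertible. The minimizer $v_0=v_0(z)$ of $\mathcal E_z$ is the smooth function determined by
\begin{equation}\label{normaleq}
P(z)v_0=(\bar z-A^*)x .
\end{equation}
If $W(z)$ denotes the minimum, then
\begin{equation}\label{pyth}
\mathcal E_z(v)=W(z)+|v-v_0|_z^2,\qquad v\in\HH .
\end{equation}
Applying $\db$ to \eqref{normaleq} gives $P\,\db v_0=x-(z-A)v_0+zC^*Cv_0$. Taking the inner product with $\db v_0$ and using \eqref{basic}, we find
\begin{equation}\label{dv}
\tau\,|\db v_0|_z\le(\gamma+1)W^{1/2}.
\end{equation}

We compare $v_0$ with two other vectors. The first is $v_*=\bar z(1-\bar zA)^{-1}x$. Put $W_*=\mathcal E_z(v_*)\ge W$. Since $x-(z-A)v_*=\tau(1-\bar zA)^{-1}x$ and $A^lx\to0$,
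\begin{equation}\label{bdry}
\M_r(W_*)=(1-r^2)\sum_lr^{2l}\|A^lx\|^2+\sum_lr^{2l+2}\|CA^lx\|^2\longrightarrow\Sigma
\end{equation}
as $r\to1$.

The second is $v_1=(z-A)^{-1}x$, which is defined and holomorphic on the open set $\{s<1\}$. There $\|(1-\bar zA)v\|\le(1+\Gamma)\|(z-A)v\|$, so \eqref{T} gives $|v|_z^2\le c\,\tau^{-1}\|(z-A)v\|^2$. Apply this to $v=v_1-v_0$, and put $W_1=\mathcal E_z(v_1)=\|Cv_1\|^2$. By \eqref{pyth}, for some $L=L(M,\Gamma)>0$,
\begin{equation}\label{W1}
|v_1-v_0|_z^2\le cW,\qquad W\le W_1\le e^{L/4}W\qquad\text{on }\{s<1\}.
\end{equation}
Note that $\log W_1$ is subharmonic on this set.

\smallskip
\emph{Step 2: if $\psi$ is real and smooth, then $\log W+\psi$ is subharmonic on the open set where $\tau^2\partial\db\psi>\gamma^2+2\gamma$.}

For $(f,y)\in\HH\oplus\ell^2(\Omega)$ write $\|(f,y)\|_z^2=\tau(z)\|f\|^2+\|y\|^2$. If $(\bar z-A^*)f=C^*y$, then $\langle x,f\rangle=\langle x-(z-A)v_0,f\rangle+\langle Cv_0,y\rangle$, and therefore
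\begin{equation}\label{dual}
|\langle x,f\rangle|^2\le W(z)\,\|(f,y)\|_z^2 .
\end{equation}

Fix a point $w$ of the open set in question with $W(w)>0$. Put $f_0=\tau(w)^{-1}(x-(w-A)v_0(w))$ and $y_0=Cv_0(w)$. By \eqref{normaleq}, $(\bar w-A^*)f_0=C^*y_0$. Hence $\langle x,f_0\rangle=\|(f_0,y_0)\|_w^2=W(w)$.

By duality, the first inequality in \eqref{basic} shows that every $h\in\HH$ can be written as $C^*y-(\bar w-A^*)f$ with $\|(f,y)\|_w\le\gamma\tau(w)^{-1/2}\|h\|$. We can thus choose $(f_k,y_k)$ recursively so that
\[
C^*y_{k+1}-(\bar w-A^*)f_{k+1}=f_k,\qquad
\|(f_{k+1},y_{k+1})\|_w\le\frac\gamma{\tau(w)}\|(f_k,y_k)\|_w .
\]
The series $(f(z),y(z))=\sum_k(\bar z-\bar w)^k(f_k,y_k)$ converges near $w$, and $(\bar z-A^*)f(z)=C^*y(z)$. The function $q(z)=\|(f(z),y(z))\|_z^2$ satisfies
\[
\partial\db q(w)=\|(f_1,y_1)\|_w^2-\|f_0\|^2-2\operatorname{Re}\big(\bar w\langle f_1,f_0\rangle\big)
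\le\frac{\gamma^2+2\gamma}{\tau(w)^2}\,q(w),
\]
and $\partial\db\log q\le(\partial\db q)/q$. By \eqref{dual}, near $w$,
\[
\log W(z)+\psi(z)\ge\log|\langle x,f(z)\rangle|^2-\log q(z)+\psi(z),
\]
with equality at $w$. Since $\langle x,f(z)\rangle$ is holomorphic and nonzero near $w$, the right side is smooth and has positive Laplacian at $w$. So the left side satisfies the submean inequality on all small circles about $w$. That inequality is trivial at zeros of $W$. As $W$ is continuous, the claim follows.

\smallskip
\emph{Step 3: an integral bound for $W$.} Put $U_0=\log W+L(s-\frac12)$, and define
\[
U=\max(U_0,\log W_1)\ \text{ on }\{s<1\},\qquad U=U_0\ \text{ on }\{s>3/4\}.
\]
By \eqref{W1}, the two definitions agree on the overlap, $U=\log W_1$ on $\{s<1/2\}$, and $W\le e^U\le e^{8L\kappa}W$ on $\D$.

Let $L'=2L+4(\gamma^2+2\gamma)$. On $\{s>1/4\}$ we have
\[
\tau^2\partial\db(Ls+L'\varphi)\ge(L'-2L)s>\gamma^2+2\gamma,
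\]
so $U_0+L'\varphi$ is subharmonic there by Step 2. Also $\log W_1+L'\varphi$ is subharmonic on $\{s<1\}$. Hence $u=U+L'\varphi$ is subharmonic on each of the sets $\{s<1/2\}$, $\{1/4<s<1\}$ and $\{s>3/4\}$, and thus on $\D$. Since $e^{-8L'\kappa}W\le e^u\le e^{8L\kappa}W_*$, it follows from \eqref{embed} and \eqref{bdry} that
\begin{equation}\label{intW}
\int_\D W\,\frac s\tau\,d\mathfrak a\le c\,e^{c\kappa}\,\Sigma .
\end{equation}

\smallskip
\emph{Step 4: Stokes' formula.} Fix a smooth $\chi_0:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[3/4,\infty)$. Let $\chi=\chi_0\circ s$, so that $\chi+\tau|\db\chi|\le cs$. The function $v=\chi v_0+(1-\chi)v_1$ is smooth on $\D$, and $\db v=\chi\,\db v_0+(\db\chi)(v_0-v_1)$. By \eqref{basic}, \eqref{pyth}, \eqref{dv} and \eqref{W1},
\[
\|C'\db v\|\le c\,\frac s\tau\,W^{1/2},\qquad\|C'(v_*-v)\|\le c\,W_*^{1/2}.
\]
Let $h(z)=\sum_{l=0}^n\bar z^lh_l$, where the $h_l$ lie in the target space of $C'$ and $\sum\|h_l\|^2=1$. Then
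\begin{align*}
\sum_{l=0}^nr^{2l+2}\langle C'A^lx,h_l\rangle
&=\frac1{2\pi i}\int_{|z|=r}\langle C'v_*,h\rangle\,dz\\
&=\frac1{2\pi i}\int_{|z|=r}\langle C'(v_*-v),h\rangle\,dz+\int_{|z|<r}\langle C'\db v,h\rangle\,d\mathfrak a .
\end{align*}
The first term on the last line has modulus at most $c\,\M_r(W_*)^{1/2}$. The second has modulus at most $c\,e^{c\kappa}\Sigma^{1/2}$, by the Cauchy--Schwarz inequality, \eqref{intW}, and \eqref{embed} with $u=\log\|h\|^2$. Let $r\to1$ and take the supremum over $h$. We obtain $\sum_l\|C'A^lx\|^2\le c\,e^{c\kappa}\Sigma$, and Lemma \ref{kappa} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contr}]
Necessity is Lemma \ref{nec}. For the converse, let $D=(I-A^*A)^{1/2}$. By \eqref{stein} with $S=I$, the operator $D$ satisfies \eqref{T} with both constants equal to $1$. Since $A^l\to0$, we have $\sum_l\|DA^lx\|^2=\|x\|^2$. Apply Theorem \ref{comp} with $(C,D)$, and then with $(D,M^{-1/2}C)$, in the place of $(C,C')$.
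\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Condition i) is equivalent to $A^l\to0$ strongly. Condition iii) says that
\[
\alpha\tau(z)\|v\|^2\le\|Cv\|^2\le\beta\tau(z)\|v\|^2,\qquad v\in E(\Delta(z,r))\HH .
\]
Writing $w=(\la+t)/(1+\bar\la t)$ with $|t|<r$, one checks that
\begin{equation}\label{dist}
\frac{1-r}{1+r}\le\frac{|1-\bar zw|}{|1-\bar z\la|}\le\frac{1+r}{1-r},\qquad z,\la\in\D,\ w\in\Delta(\la,r).
\end{equation}
In particular $\|(1-\bar zA)v\|\asymp\tau(z)\|v\|$ on $E(\Delta(z,r))\HH$. On this subspace we also have $\|(z-A)v\|\le r\|(1-\bar zA)v\|$. Hence \eqref{T} implies iii) for every $r$ with $r^2<m$. By Lemma \ref{nec}, i) and iii) are necessary.

Suppose that $\Omega$ is finite and $\X_\Omega$ is a frame, and take $r\le1/4$ in iii). Given a separated set $\Lambda\subseteq K$, choose unit vectors $e_\la\in E(\Delta(\la,r))\HH$. They are orthonormal. The operator $\tau^{1/2}C(1-\bar zA)^{-1}$ has rank at most $|\Omega|$ and norm at most $M^{1/2}$. So iii) and \eqref{dist} give
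\[
\frac\alpha9\sum_{\la\in\Lambda}\big(1-\rho(z,\la)^2\big)\le\sum_{\la\in\Lambda}\tau(z)\|C(1-\bar zA)^{-1}e_\la\|^2\le M|\Omega| .
\]
By Lemma \ref{kappa}, ii) holds.

Finally assume i)--iii). By Theorem \ref{contr} it suffices to prove \eqref{T}. Each disk $\Delta(\la,1/2)$ is covered by a bounded number of disks of radius $r$ with centers in it. Hence $\|Cv\|^2\le\beta'\tau(\la)\|v\|^2$ on $E(\Delta(\la,1/2))\HH$, with $\beta'$ independent of $\la$. Take a maximal separated $\Lambda\subseteq K$ and a Borel partition of $K$ into sets $K_\la\subseteq\Delta(\la,1/2)$, $\la\in\Lambda$. By the Cauchy--Schwarz inequality and \eqref{dist}, for all $v\in\HH$,
\begin{align*}
\tau(z)\|Cv\|^2&\le\beta'\tau(z)\Big(\sum_\la\tau(\la)^{1/2}\|E(K_\la)v\|\Big)^2\\
&\le\beta'\kappa(K)\sum_\la|1-\bar z\la|^2\|E(K_\la)v\|^2\le9\beta'\kappa(K)\|(1-\bar zA)v\|^2 .
\end{align*}
Since $\|(z-A)v\|\le\|(1-\bar zA)v\|$, this proves the right half of \eqref{T}.

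For the left half, write $v=v'+v''$ with $v'=E(\Delta(z,r))v$. Then $\|(1-\bar zA)v''\|\le r^{-1}\|(z-A)v\|$. By iii) and the estimate just proved,
\[
\|(1-\bar zA)v'\|\lesssim\tau\|v'\|\lesssim\tau^{1/2}\|Cv'\|\lesssim\tau^{1/2}\|Cv\|+\|(1-\bar zA)v''\|,
\]
uniformly in $z$ and $v$. These two bounds give the left half.
\end{proof}

\section{Optimality of the spectral condition}\label{sec3}

Condition ii) of Theorem \ref{normal} cannot be relaxed for any normal operator.

\begin{theorem}\label{sharp}
Let $A$ be normal with $E(\D)=I$, and let $K=\sigma(A)\cap\D$. There are sensors satisfying \eqref{T} with $m=1/70$ and $M=3$ such that $\X_\Omega$ is a complete Bessel sequence with bound $2$, and
\[
\inf_{\|x\|=1}\sum_{l=0}^\infty\|CA^lx\|^2\le\delta(K).
\]
\end{theorem}

We saw that \eqref{T} implies iii). Together with Theorems \ref{normal} and \ref{contr}, this gives our main conclusion on normal operators.

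\begin{corollary}\label{dich}
For $A$ and $K$ as in Theorem \ref{sharp}, the following are equivalent.
\begin{enumerate}
\item[a)] $K$ is quasi-interpolating.
\item[b)] $\X_\Omega$ is a frame whenever the sensors satisfy \eqref{T}.
\item[c)] $\X_\Omega$ is a frame whenever the sensors satisfy {\rm iii)} of Theorem \ref{normal}.
\end{enumerate}
Moreover, let $a(A)$ be the infimum of the optimal lower bounds in \eqref{frame} over all sensors satisfying \eqref{T} with $m=1/70$ and $M=3$. There are absolute constants $c,p>0$ such that
\[
c\,\delta(K)^p\le a(A)\le\delta(K).
\]
\end{corollary}

\subsection{Finite dimensional case}
Let $\Lambda=\{\la_1,\dots,\la_n\}$ be separated, and let $T=\operatorname{diag}(\la_k)$ act on $\C^n$. Put
\begin{equation}\label{fk}
\delta_k=\prod_{j\ne k}\rho(\la_j,\la_k),\qquad c_k=\Big(\frac{\tau(\la_k)}{\delta_k}\Big)^{1/2},\qquad f_k(\zeta)=\frac{c_k}{1-\la_k\zeta}.
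\end{equation}
Let $X$ be the Gram matrix of the $f_k$ in the Hardy space $H^2$. Thus $X_{jk}=\langle f_k,f_j\rangle=c_jc_k/(1-\bar\la_j\la_k)$, and $X$ is positive definite.

\begin{lemma}\label{matrix}
The matrix $S=X(I+X)^{-1}$ satisfies $0<S\le I$ and
\[
S_{kk}=\tfrac12,\qquad(S^{-1})_{kk}=1+\delta_k^{-1},\qquad S-T^*ST\ge0 .
\]
If $C_\Lambda=(S-T^*ST)^{1/2}$, then the pair $(T,C_\Lambda)$ has frame operator $S$ and satisfies \eqref{T} with $m=1/66$ and $M=2$.
\end{lemma}

\begin{proof}
Let $B$ be the Blaschke product with zeros $\bar\la_k$, and let $f_k^\sharp=c_kB/(\zeta-\bar\la_k)$. The span of the $f_j$ consists of the functions $q/\prod_j(1-\la_j\zeta)$ with $q$ a polynomial of degree less than $n$, so it contains $f_k^\sharp$. The number $\langle f_k^\sharp,f_j\rangle=c_jf_k^\sharp(\bar\la_j)$ vanishes for $j\ne k$, and for $j=k$ it has modulus $c_k^2\delta_k/\tau(\la_k)=1$. So, up to unimodular factors, $\{f_k^\sharp\}$ is the basis dual to $\{f_k\}$, whose Gram matrix is $X^{-1}$.

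On the unit circle $f_k^\sharp=B\,\overline{\zeta f_k}$. Hence the Gram matrix of $\{f^\sharp_k\}$ is the entrywise conjugate $\overline X$. Therefore
\[
X^{-1}=U\overline XU^*
\]
for a diagonal unitary matrix $U$. It follows that
\[
S=(I+X^{-1})^{-1}=U\,\overline{(I+X)^{-1}}\,U^*=U\,\overline{(I-S)}\,U^*,
\]
and so $S_{kk}=1/2$.

Next, $S^{-1}=I+U\overline XU^*$ has diagonal entries $1+\delta_k^{-1}$. Since $\overline X-T\overline XT^*=(c_jc_k)_{j,k}\ge0$, we have $S^{-1}-TS^{-1}T^*\ge0$. This means $\|S^{1/2}TS^{-1/2}\|\le1$, which is equivalent to $S-T^*ST\ge0$. The series $\sum_lT^{*l}C_\Lambda^*C_\Lambda T^l$ telescopes to $S$.

Let $Q$ be the middle term of \eqref{T}, and put $x=(1-\bar zT)v$ and $y=(z-T)v$. Then $|y_j|=\rho(z,\la_j)|x_j|$. By \eqref{stein}, $Q=\|y\|^2+\|x\|_S^2-\|y\|_S^2$. Hence
\[
\max(\|y\|^2,\|x\|_S^2)\le Q\le2\|x\|^2 .
\]
There is an index $k$ with $\rho(z,\la_j)\ge1/4$ for all $j\neq k$. Let $x'$ be $x$ with its $k$th coordinate replaced by zero. Then $\|x'\|\le4Q^{1/2}$, and $|x_k|/\sqrt2=\|x-x'\|_S\le5Q^{1/2}$. So $\|x\|^2\le66Q$.
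\end{proof}

\subsection{Infinite dimensional case}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first attach a block to each finite separated set $\Lambda=\{\la_k\}\subseteq K$. Let $E_k\neq0$ be the spectral projection of the Euclidean disk of small radius $\varepsilon$ about $\la_k$. On $\HH_\Lambda=\bigoplus_kE_k\HH$, the operator $A_0=\sum_k\la_kE_k$ is within $\varepsilon$ of $A$. Choosing a unit vector in each $E_k\HH$, we can write $A_0=T\oplus T'$ with $T$ as in Lemma \ref{matrix}. Put $C=C_\Lambda\oplus(I-T'^*T')^{1/2}$. Then $\|C\|\le1$, and $(A_0,C)$ satisfies \eqref{T} with constants $1/66$ and $2$. Its frame operator is $S\oplus I$, whose lower bound is positive and at most $\min_k\delta_k/(1+\delta_k)$.

Now replace $A_0$ by $A|_{\HH_\Lambda}$. The norms $\|(z-A_0)v\|$ and $\|(1-\bar zA_0)v\|$ change by at most $\varepsilon\|v\|$, and the latter is at least $(1-\max_k|\la_k|)\|v\|$. The frame operator changes by $O(\varepsilon)$, with a constant depending only on $\Lambda$. So for small $\varepsilon$, the pair $(A|_{\HH_\Lambda},C)$ satisfies \eqref{T} with constants $1/70$ and $3$. Its frame operator is invertible, has norm at most $2$, and has lower bound as close as we wish to that of $S$.

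If $\delta(K)>0$, we use one block, with $\min_k\delta_k/(1+\delta_k)<\delta(K)$.

If $\delta(K)=0$, then $\kappa(K)=\infty$. Since $\kappa$ is subadditive and finite on compact subsets of $\D$, Lemma \ref{kappa} gives $\delta(K\cap\{|z|>t\})=0$ for all $t<1$. So we can choose a sequence of blocks, with spectra in disjoint annuli, whose lower bounds tend to zero.

In both cases we use $(I-A^*A)^{1/2}$ on the orthogonal complement of the blocks, where it gives the frame operator $I$ and constants $1$ in \eqref{T}. The direct sum $C$ of all these operators has the required properties.
\end{proof}

\begin{remark}\label{example}
An explicit spectrum to which the theorem applies is
\[
\Lambda_0=\Big\{\frac{w-1}{w+1}:\ w=4^j(1+2ki),\ j\ge1,\ 0\le k<j\Big\}.
\]
In the variable $w$ we have $\rho=|w-w'|/|w+\overline{w'}|$. So $\Lambda_0$ is separated, and $\sum_{\la\in\Lambda_0}\tau(\la)\le\sum_jj4^{1-j}<\infty$. If $t\ge0$ and $4^t\le J-t$, then level $j=J-t$ contains $4^t$ points whose distance to $w'=4^J$ satisfies $1-\rho^2\ge4^{-t}/2$. Letting $J\to\infty$ gives $\kappa(\Lambda_0)=\infty$, so $\delta(\Lambda_0)=0$.
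\end{remark}

\section{Finite sampling sets}\label{sec4}

\subsection{General contractions}
We now take $\Omega$ finite and drop every assumption on the spectrum. If $\X_\Omega$ is a frame with frame operator $S$, then $A$ is a contraction for the equivalent norm $\|\cdot\|_S$. Contractions are therefore the natural class to consider. For $z\in\D$ let
\[
N(z)=\Big\{(u,v)\in\C^\Omega\oplus\HH:\ \sum_{i\in\Omega}u_ig_i=(A^*-z)v\Big\},
\]
with the Hilbert norm $(\|u\|^2+\tau(z)\|v\|^2)^{1/2}$.

\begin{theorem}\label{finite}
Let $A$ be a contraction and let $\Omega$ be finite. Then $\X_\Omega$ is a frame if and only if the following conditions hold.
\begin{enumerate}
\item[i)] $A^l\to0$ strongly.
\item[ii)] The inequalities \eqref{T} hold.
\item[iii)] For some integer $n\ge0$ there are holomorphic maps $\xi_1,\dots,\xi_n:\D\to\C^\Omega\oplus\HH$ whose values at each $z$ form a basis of $N(z)$, and whose Gram determinant in $N(z)$ stays between two positive constants.
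\end{enumerate}
For sufficiency, it is enough to have {\rm iii)} on $\D\setminus Z$, where $Z$ has no accumulation point in $\D$.
\end{theorem}

For $n=0$, condition iii) means that $N(z)=\{0\}$. When the spectrum does not fill the disk, iii) can be written in terms of the resolvent.

\begin{corollary}\label{det}
Let $A$ be a contraction with $\D\not\subseteq\sigma(A)$, and let $\Omega$ be finite and nonempty. Let $G(z)$ be the Gram matrix of $\{(A^*-z)^{-1}g_i:i\in\Omega\}$. Then $\X_\Omega$ is a frame if and only if $A^l\to0$ strongly, \eqref{T} holds, and there is a holomorphic function $\theta$ on $\D$ with
\[
|\theta(z)|^2\det\big(I+(1-|z|^2)G(z)\big)\asymp1,\qquad z\in\D\setminus\sigma(A^*).
\]
\end{corollary}

The third condition does not follow from the other two.

\begin{theorem}\label{one}
There are a contraction $A$ with $A^l\to0$ strongly, and a single sensor satisfying \eqref{T}, such that $\X_\Omega$ is a Bessel sequence but not a frame.
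\end{theorem}

\subsection{Proofs}
We write $H^2(Y)$ for the Hardy space with values in a Hilbert space $Y$, and $M_F$ for multiplication by $F(\zeta)$. We use three known results.

\begin{enumerate}
\item[(R1)] If $A$ is a contraction and $\sup_{z\in\D}\tau(z)\|(1-zA^*)^{-1}g\|^2<\infty$, then $\{A^{*l}g\}_{l\ge0}$ is a Bessel sequence. This is Harper's discrete form \cite{Ha} of a theorem of Jacob and Partington \cite{JP}.
\item[(R2)] A contraction $A$ with $A^l\to0$ strongly is unitarily equivalent to the restriction of $M_\zeta^*$ to a space $\mathcal K=H^2(Y)\ominus\Theta H^2(Y')$. Here $\Theta$ is a bounded holomorphic operator function with isometric boundary values, and $Y'=\{0\}$ is allowed. By commutant lifting, every bounded $\Phi:H^2(\C^\Omega)\to\mathcal K$ with $\Phi M_\zeta=A^*\Phi$ equals $P_{\mathcal K}M_F$ for a bounded holomorphic $F$. See \cite{SNF}.
\item[(R3)] Let $\omega$ be a bounded holomorphic function from $\D$ to a separable Hilbert space, with $\inf_\D\|\omega\|>0$. Then there is a bounded holomorphic function $\ell$, with values in the dual space, such that $\ell(z)(\omega(z))=1$ on $\D$. This is the corona theorem of Rosenblum \cite{Ro} and Tolokonnikov.
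\end{enumerate}

The passage below from a holomorphic projection to a right inverse is an idea of Nikolski; see \cite{TW}.

\begin{proof}[Proof of Theorem \ref{finite}]
\emph{Necessity.} By Lemma \ref{nec} we only need to prove iii). Let $S$ be the frame operator. Replacing $(A,C)$ by $(S^{1/2}AS^{-1/2},CS^{-1/2})$ transforms $N(z)$ by $(u,v)\mapsto(u,S^{-1/2}v)$, which does not affect iii). So we may assume $A^*A+C^*C=I$. Then $Vv=(-Cv,Av)$ is an isometry.

A pair $(u,v)$ is in $N(z)$ exactly when $V^*(u,v)=zv$, that is, when $\nu=(u,v)-zVv$ lies in $\ker V^*$. Each $\nu=(\nu',\nu'')\in\ker V^*$ arises from exactly one pair, namely
\[
v=(1-zA)^{-1}\nu'',\qquad u=\nu'-zCv .
\]
By orthogonality, $\|u\|^2+\tau\|v\|^2=\|\nu\|^2$. An orthonormal basis of $\ker V^*$ therefore yields holomorphic maps $\xi_j=(u_j,v_j)$ that form an orthonormal basis of every $N(z)$. Since $\nu\mapsto u$ is a contraction into $\C^\Omega$, we have $\sum_j\|u_j(z)\|^2\le|\Omega|$. As in \eqref{bdry}, $\M_r(\tau\|v_j\|^2)\to0$, so $\M_r(\|u_j\|^2)\to1$. Hence there are at most $|\Omega|$ of these maps.

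\smallskip
\emph{Sufficiency.} By \eqref{T} and (R1), $\X_\Omega$ is a Bessel sequence. We identify $\HH$ with $\mathcal K$ as in (R2). The synthesis operator $\Phi(\zeta^lu)=A^{*l}C^*u$ then equals $P_{\mathcal K}M_F$, and
\[
C(1-zA)^{-1}x=(M_F^*x)(z),\qquad x\in\mathcal K .
\]
Let $\Psi(z)=[F(z),\Theta(z)]:\C^\Omega\oplus Y'\to Y$. It suffices to find a bounded holomorphic right inverse of $\Psi$. Indeed, then $FH^2(\C^\Omega)+\Theta H^2(Y')=H^2(Y)$, so $\Phi$ is onto.

We first show that $\Psi(z)^*$ is bounded below, uniformly in $z$. For $y\in Y$ let $k=\tau(z)^{1/2}(1-\bar z\zeta)^{-1}y$ and $x=P_{\mathcal K}k$. Then $\|k\|=\|y\|$ and $\|k-x\|=\|\Theta(z)^*y\|$. The contraction $(\bar z-M_\zeta^*)(1-zM_\zeta^*)^{-1}$ annihilates $k$, and $\tau^{1/2}(M_F^*k)(z)=F(z)^*y$. So \eqref{T} at the point $\bar z$, with $v=(1-zA)^{-1}x$, gives
\[
m^{1/2}\|x\|\le\|F(z)^*y\|+(1+\|F\|_\infty)\|\Theta(z)^*y\| .
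\]
Since $\|y\|\le\|x\|+\|\Theta(z)^*y\|$, the claim follows.

Next we identify $\ker\Psi(z)$ with $N(z)$. A pair $(u,v)\in\C^\Omega\oplus\mathcal K$ is in $N(z)$ exactly when
\begin{equation}\label{h}
(\zeta-z)v-Fu=\Theta h\quad\text{for some }h\in H^2(Y').
\end{equation}
In that case $J_z(u,v)=(u,h(z))$ lies in $\ker\Psi(z)$, and
\begin{equation}\label{v}
v=P_{\mathcal K}\frac{Fu+\Theta y'}{\zeta-z},\qquad\text{where } y'=h(z).
\end{equation}
Conversely, if $(u,y')\in\ker\Psi(z)$, the quotient in \eqref{v} belongs to $H^2(Y)$, and its projection $v$ satisfies \eqref{h} with $h(z)=y'$. So $J_z$ is a bijection. Formula \eqref{v} gives $\tau^{1/2}\|v\|\le\|F\|_\infty\|u\|+\|h(z)\|$. The Poisson formula and \eqref{h} give
\[
\|h(z)\|\le\tau^{1/2}\Big\|\frac h{\zeta-z}\Big\|_{L^2}\le\tau^{1/2}\|v\|+\|F\|_\infty\|u\| .
\]
Thus $J_z$ and $J_z^{-1}$ are bounded uniformly in $z$.

The vectors $\eta_j(z)=J_z\xi_j(z)$ form a basis of $\ker\Psi(z)$. They are holomorphic on $\D\setminus Z$, because $h=M_\Theta^*((\zeta-z)v-Fu)$. Suppose $n\ge1$, and let $\omega=\eta_1\wedge\dots\wedge\eta_n$. Since $\|\omega\|^2$ is the Gram determinant of the $\eta_j$, condition iii) gives $\|\omega\|\asymp1$. So $\omega$ extends holomorphically across $Z$ with the same bounds. Take $\ell$ from (R3), and for $z\notin Z$ define
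\[
\Pi(z)\eta=\sum_{j=1}^n\ell(z)\big(\eta_1\wedge\dots\wedge\eta_{j-1}\wedge\eta\wedge\eta_{j+1}\wedge\dots\wedge\eta_n\big)\,\eta_j .
\]
This is a holomorphic family of projections onto $\ker\Psi(z)$. The right side is multilinear and alternating in $\eta_1,\dots,\eta_n$. Hence, like $\omega$, it is unchanged when the $\eta_j(z)$ are orthogonalized without normalization. This shows $\|\Pi(z)\|\le n\|\ell(z)\|\|\omega(z)\|$. If $n=0$, put $\Pi=0$.

The function $R=(I-\Pi)\Psi^*(\Psi\Psi^*)^{-1}$ is a bounded right inverse of $\Psi$ on $\D\setminus Z$. Since $I-\Pi$ annihilates $\ker\Psi$, we may replace $\Psi^*(\Psi\Psi^*)^{-1}$ in this formula by any other right inverse. Near a point $w$ we use $\Psi(w)^*(\Psi(z)\Psi(w)^*)^{-1}$, which is holomorphic in $z$. So $R$ is holomorphic and, being bounded, extends across $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{det}]
Let $\{e_i\}$ be the standard basis of $\C^\Omega$. For $z\in\D\setminus\sigma(A^*)$, the vectors $(e_i,(A^*-z)^{-1}g_i)$ form a basis of $N(z)$ with Gram matrix $I+\tau G(z)$. Any other basis $\{(u_j,v_j)\}$ has Gram determinant $|\det[u_j]|^2\det(I+\tau G)$. So iii) implies the stated condition, with $\theta=\det[u_j]$.

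Conversely, since $C$ has finite rank, \eqref{T} shows that $z-A$ is semi-Fredholm for all $z\in\D$. It is invertible at one point, so its index is zero throughout $\D$. By the analytic Fredholm theorem, $Z=\sigma(A^*)\cap\D$ has no accumulation point in $\D$. Multiplying one vector of the above basis by $\theta$ gives iii) on $\D\setminus Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\{\la_k\}$ be the set $\Lambda_0$ of Remark \ref{example}, and define $\delta_k,c_k,f_k$ by \eqref{fk} with infinite products. Then $\delta_k>0$ for all $k$, and $\inf_k\delta_k=0$. Let $\HH$ be the closure in $\ell^2\oplus H^2$ of the set of pairs $(x,\sum_kx_kf_k)$ with $x$ finitely supported. Since $M_\zeta^*f_k=\la_kf_k$, this space is invariant under $\operatorname{diag}(\la_k)\oplus M_\zeta^*$. Let $A$ be the restriction of that operator to $\HH$, and let $C(x,f)=f(0)$. Then $A$ is a contraction, $A^l\to0$ strongly, and
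\[
\sum_l|CA^l(x,f)|^2=\|f\|^2 .
\]
The distance from $f_k$ to the span of the other $f_j$ is $\delta_k\|f_k\|=\delta_k^{1/2}$. So there are elements of $\HH$ with $\|x\|\ge1$ and $\|f\|$ arbitrarily small. Thus $\X_\Omega$ is a Bessel sequence but not a frame.

In Lemma \ref{matrix}, the matrix $(I+X)^{-1}=I-S$ has diagonal entries $1/2$. By the Cauchy--Schwarz inequality, $|x_k|^2\le\frac12\langle(I+X)x,x\rangle$. Apply this to a fixed finitely supported $x$ and to finite sets increasing to $\Lambda_0$. Passing to the limit, and then to the closure, we get
\[
|x_k|^2\le\tfrac12\big(\|x\|^2+\|f\|^2\big)\qquad\text{for all }(x,f)\in\HH\text{ and all }k .
\]
Given $z$ and $v$, let $(x,f)=(1-\bar zA)v$. By \eqref{stein} for $M_\zeta^*$ and $S=I$, the middle term of \eqref{T} is $Q=\sum_j\rho(z,\la_j)^2|x_j|^2+\|f\|^2$. Choose $k$ with $\rho(z,\la_j)\ge1/4$ for all $j\ne k$. Then
\[
Q\le\|x\|^2+\|f\|^2\le2\Big(\sum_{j\ne k}|x_j|^2+\|f\|^2\Big)\le32Q .\qedhere
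\]
\end{proof}

\subsection{Remark}
We have not determined the best exponent $p$ in Corollary \ref{dich}. We also give no replacement for \eqref{T} when $\Omega$ is infinite and $A$ is not localized on a quasi-interpolating set. In full generality that case contains the operator corona problem. Indeed, let $A=M_\zeta^*$ on $H^2(Y)$, and let the sensors be the columns of a bounded holomorphic operator function $F$. Then $\X_\Omega$ is a frame exactly when $M_F$ is onto.

\end{document}
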